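\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\calO}{\mathcal O}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calL}{\mathcal L}
\newcommand{\calA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\parity}{\operatorname{par}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{exmple}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prbm}{Problem}[section]
\newcommand{\proof}{\noindent\textsl{Proof}.\hskip 3pt}
\newcommand{\proofend}{\hfill$\Box$\par\medskip}

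\begin{document}

\begin{center}
\Large Topology of two smooth plane curves\\ and\\ isotopic curves which are not deformation equivalent
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify unions of two smooth complex plane curves, of any degrees and with any orders of contact, up to homeomorphism of the plane. The complete invariants are the splitting number and the parity of a theta characteristic, and curves with the same invariants are symplectically isotopic. We then show that isotopy does not determine the equisingular deformation class. Over every number field there is an irreducible curve with simple singularities whose conjugates are all isotopic, with the same braid monodromy, while no two of them are deformation equivalent. This answers a question of Ren and Shustin.
\end{abstract}

\section*{Introduction}

This article is about two smooth plane curves which touch each other, and about how much of their geometry is remembered by their embedding in $\PP^2=\PP^2(\CC)$. Tokunaga \cite{To} attached to a curve $D$ of even degree and an irreducible curve $B$ a quadratic residue symbol $(D/B)$, which is $1$ when $B$ splits in the double plane branched along $D$. He asked what this symbol says about the topology of $\PP^2\setminus(B+D)$. For smooth curves we determine exactly what has to be added to it in order to know the embedded topology of $B+D$. We need two definitions. The class of a line is denoted by $H$.

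\begin{defin}\label{def:pair}{\rm
A {\it pair} $(B,D)$ consists of two distinct smooth plane curves of degrees $b\le d$. If $B\cdot D=\sum_{i=1}^k m_iP_i$, its {\it type} is $(b,d;m_1,\ldots,m_k)$, and we put $m=\gcd(m_1,\ldots,m_k)$.
\begin{enumerate}
\item[(i)] The {\it splitting number} $s=s(B,D)$ is the largest common divisor of $m$ and $d$ such that $\frac1s B\cdot D\sim\frac ds H$ on $B$.
\item[(ii)] The pair is {\it spin} if $m/s$ is even and $b+d/s$ is odd. In this case
\[
\theta=\frac1{2s}B\cdot D+\frac{b-3-d/s}{2}\,H
\]
is a theta characteristic of $B$, and we put $\parity(B,D)=h^0(B,\theta)\bmod 2$. For other pairs we put $\parity(B,D)=0$.
\end{enumerate}}
\end{defin}

The number $s$ counts the components of the preimage of $B$ in the $d$-fold cyclic cover branched along $D$, so it is the splitting number of Shirane \cite{Si}. For even $d$, we have $(D/B)=1$ if and only if $s$ is even.

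\begin{defin}\label{def:iso}{\rm
Let $C_0,C_1$ be reduced plane curves with singularities of types $A_n$. They are {\it deformation equivalent} if they lie in the same connected component of an equisingular family. They are {\it isotopic} if a smooth ambient isotopy of $\PP^2$ moves $C_0$ to $C_1$ through surfaces $C_t$ with the following properties, for some path of points $O_t\notin C_t$:
\begin{enumerate}
\item[(i)] $C_t$ is symplectic for the Fubini--Study form.
\item[(ii)] $C_t$ meets the lines through $O_t$ transversally and positively, except at finitely many points which move with the isotopy. Near these points $C_t$ is complex analytic. Each of them is a simple tangency, or a singular point whose tangent lines miss $O_t$.
\end{enumerate}}
\end{defin}

Deformation equivalent curves are isotopic. By (ii), isotopic curves have the same braid monodromy factorization type in the sense of \cite{KT,KK}. The problems which we consider are the following.

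\begin{prbm}\label{pb}{\rm
\begin{enumerate}
\item[(i)] Classify the pairs of a given type up to homeomorphism of $\PP^2$.
\item[(ii)] Are isotopic plane curves deformation equivalent?
\end{enumerate}}
\end{prbm}

Concerning (i), Shimada \cite{Sh} found the deformation classes when $b=3$ and all the $m_i$ are equal to one divisor of $d$, and Shirane \cite{Si} showed that $s$ separates them topologically. The same invariant is studied through linking numbers in \cite{GM,GS} and through torsion divisors in \cite{ABST}. These works give obstructions to the existence of a homeomorphism. Our first result supplies one more obstruction and shows that there is no other.

\begin{thm}\label{thm:main}
For pairs $(B,D)$ and $(B',D')$ of the same type, the following are equivalent:
\begin{enumerate}
\item[(i)] $(\PP^2,B+D)$ and $(\PP^2,B'+D')$ are homeomorphic.
\item[(ii)] $s(B,D)=s(B',D')$ and $\parity(B,D)=\parity(B',D')$.
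\item[(iii)] $B+D$ and $B'+D'$ are isotopic.
\end{enumerate}
\end{thm}

Concerning Problem~\ref{pb} (ii), Degtyarev \cite{De} proved that for sextics with simple singularities the smooth topology determines the deformation class. Kharlamov and Kulikov \cite{KK} found complex conjugate, hence diffeomorphically embedded, curves which are not deformation equivalent, but their curves are not isotopic. Ren and Shustin \cite{RS} call two curves an {\it anti-Zariski pair} if they have homeomorphic embeddings and lie in different components of their equisingular family. All the pairs in \cite{RS} are complex conjugate. Ren and Shustin ask whether there is an anti-Zariski pair of irreducible curves $C,C'$ such that $C'$ and the conjugate of $C$ also lie in different components. Our second result is the following.

\begin{thm}\label{thm:main2}
For every number field $K$ there is a plane curve $C$ over $K$, with only singularities of types $A_n$, such that the curves $C^\sigma$ $(\sigma:K\hookrightarrow\CC)$ are all isotopic, while no two of them are deformation equivalent. One can take $C$ to be
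\begin{enumerate}
\item[(a)] a union of two smooth curves, or
\item[(b)] irreducible over $\CC$.
\end{enumerate}
\end{thm}

Taking $K$ totally real, or containing a number moved by a given automorphism, we obtain:

\begin{cor}
$(i)$ For every $n$ there are $n$ irreducible curves with real equations which are isotopic and pairwise not deformation equivalent. Thus the question of Ren and Shustin has a positive answer, and braid monodromy does not determine the deformation class, even up to complex conjugation.

$(ii)$ Every element $\ne1$ of $\Gal(\overline\QQ/\QQ)$ takes some irreducible curve to a curve which is isotopic, but not deformation equivalent, to it.
\end{cor}

A faithful Galois action on deformation classes of plane curves was obtained by L\"onne and Penegini \cite{LP}. The new point is that the action can be invisible to topology. For algebraic surfaces, the analogue of Problem~\ref{pb} (ii) was answered in the negative by Manetti \cite{Ma} and Catanese \cite{Ca}.

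Both theorems come from one observation. For small $\eps$, the isotopy class of $f+\eps g=0$ together with $f=0$, or of $f^2+\eps g=0$, depends only on the homotopy class of $g$ as a $C^\infty$ section over $f=0$ with zeros of given orders. The deformation class, in contrast, remembers which of these zeros are collinear.

There are five sections. In \S1 we study the homology of the cone over a smooth curve, and in \S2 we construct the isotopies and prove Theorem~\ref{thm:main}. In \S3 we prove a rigidity property of superabundant schemes, which gives Theorem~\ref{thm:main2} in \S4. In \S5 we count topological types and give examples of degrees $9$ and $11$.

\section{Preliminaries on cones over smooth curves}

\subsection{A character and a quadratic function}

Let $B=\{f=0\}$ be smooth of degree $b$. Let $\widehat B\subset\CC^3\setminus\{0\}$ be its cone, and put $M_B=H_1(\widehat B,\ZZ)$. The Gysin sequence reads
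\[
0\to(\ZZ/b)\,\xi\to M_B\to H_1(B,\ZZ)\to0,
\]
where $\xi$ is the class of a circle in a fiber. We pull back the intersection form $\langle\,,\,\rangle$ to $M_B$. A path of smooth curves gives an isomorphism of these groups, which we call {\it transport}.

A section $g$ of $\calO_B(d)$ is a homogeneous function on $\widehat B$. If the orders of its zeros are divisible by $m$, its winding number along loops defines a homomorphism
\[
\chi_g:M_B\to\ZZ/m,\qquad\chi_g(\xi)=d.
\]
This also makes sense for a $C^\infty$ section with isolated zeros whose indices are divisible by $m$, and it is constant in families. It is a form of the linking invariant of \cite{GM}.

\begin{lem}\label{lem:power}
Let $g$ be a form of degree $d$ as above and let $n\mid m$. Then $\chi_g\equiv0\bmod n$ if and only if $n\mid d$ and $g\equiv G^n\bmod f$ for some form $G$. In particular, for a pair $(B,D)$ with $D=\{g=0\}$, the image of $\chi_g$ is $s\ZZ/m\ZZ$.
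\end{lem}

\proof The first condition says that $g$ has a single-valued holomorphic $n$-th root on $\widehat B$. Such a root is homogeneous of degree $d/n\in\ZZ$, and every section of $\calO_B(d/n)$ is the restriction of a form. \proofend

Let $\Omega$ be the Poincar\'e residue on $\widehat B$. It is given at $x\in\widehat B$ by $\Omega(v)=\det(x,v,w)$, where $df(w)=1$, and $u\mapsto u\Omega$ identifies $\calO_B(b-3)$ with the canonical bundle. For a theta characteristic $\theta$, choose a meromorphic section $u$ of $\calO_B(b-3)$ whose divisor is twice a divisor of class $\theta$. Let $\psi_\theta:M_B\to\ZZ/2$ be the winding number of $u$.

By Atiyah \cite{At} and Johnson \cite{Jo}, there is a function $q_\theta:H_1(B,\ZZ)\to\ZZ/2$ with
\[
q_\theta(x+y)=q_\theta(x)+q_\theta(y)+\langle x,y\rangle,\qquad\Arf(q_\theta)\equiv h^0(\theta),
\]
whose value on a simple closed curve $\gamma$ is $1$ plus the winding number of $(u\Omega)(\gamma')$. Put $q=q_\theta+\psi_\theta$ on $M_B$. For a closed lift $\widehat\gamma$ of $\gamma$ we get
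\begin{equation}\label{eq:q}
q(\widehat\gamma)=1+\bigl(\mbox{winding number of }\Omega(\widehat\gamma')\bigr)\bmod2.
\end{equation}
Hence $q$ is independent of $\theta$ and is preserved by transport. Also $q(\xi)=b-1$. For odd $b$ it is Rokhlin's quadratic form.

For a spin pair we may take $u=G\ell^{\,b-3-d/s}$, where $G^s\equiv g$ and $\ell$ is a linear form. Writing a bar for reduction mod $2$, we obtain
\begin{equation}\label{eq:par}
\parity(B,D)=\Arf(q+\overline\chi),\qquad\chi=\chi_g/s:M_B\to\ZZ/(m/s).
\end{equation}

\begin{lem}\label{lem:top}
Let $h$ be a homeomorphism of $\PP^2$ which acts trivially on $H_2(\PP^2,\ZZ)$ and takes $B$ to a smooth curve $B'$. Then $h$ induces an isomorphism $M_B\to M_{B'}$ preserving $\xi$, $\langle\,,\,\rangle$ and $q$. If $h$ takes a pair $(B,\{g=0\})$ to a pair $(B',\{g'=0\})$, this isomorphism takes $\chi_g$ to $\chi_{g'}$.
\end{lem}

\proof Since $h^*\calO(-1)\cong\calO(-1)$ topologically, $h$ lifts to a $\CC^*$-equivariant homeomorphism $\widehat h$ of $\CC^3\setminus\{0\}$. It preserves $\xi$ and $\langle\,,\,\rangle$. The winding number of an irreducible form is the unique isomorphism from $H_1$ of the complement of its cone to $\ZZ$ which is positive on a fiber. So $\widehat h$ preserves the winding numbers of $f$ and of $g$. This proves the last statement.

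It remains to treat $q$. After an isotopy of $h$ keeping $h(B)=B'$, we may assume that $\widehat h|_{\widehat B}$ is a diffeomorphism. Let $\widehat\gamma$ be as in (\ref{eq:q}). At the points $x\in\widehat\gamma$ choose, continuously, complex frames $(x,v,w)$ with $df(v)=0$, $df(w)=1$ and $\Omega(v)=1$. Choose local coordinates $(z,y)\in\CC^2\times\CC$ centered at $x$, with this coordinate frame and with $y=f$. Do the same along $\widehat h(\widehat\gamma)$.

The germs of $\widehat h$, restricted to small spheres and normalized, form a loop of self-maps of $S^5$. This loop is null-homotopic. Indeed, in the standard coordinates the germs are defined at all points of the simply connected space $\CC^3\setminus\{0\}$, and our frames differ from the standard one by loops in the simply connected group $SL_3(\CC)$.

Write a germ as $(h_1,h_2)$. Then $h_2=0$ exactly when $y=0$. So the homotopy $(h_1(z,\tau y),h_2(\tau z,y))$, $0\le\tau\le1$, vanishes only at the origin, and it deforms the germ to the product of $h_1(z,0)$ and $h_2(0,y)$. The second factors form a null-homotopic loop, because $\widehat h$ preserves the winding number of $f$. The first factors may be replaced by their derivatives, which are block triangular with diagonal blocks the identity and $d(h|_B)$. Hence our loop is homotopic to $r$ full rotations of a plane, where $r$ is the difference of the winding numbers in (\ref{eq:q}) for $\widehat h(\widehat\gamma)$ and $\widehat\gamma$. The group $\pi_1(SO_6)=\ZZ/2$ injects into the fundamental group of the space of self-maps of $S^5$ (the $J$-homomorphism). So $r$ is even. \proofend

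\subsection{Monodromy}

Let $\calA$ be the group of automorphisms of $M_B$ which fix $\xi$ and preserve $\langle\,,\,\rangle$, and let $\Gamma\subset\calA$ be the stabilizer of $q$. For $v\in M_B$ put $T_v(x)=x+\langle x,v\rangle v$. Then $T_v\in\calA$ and
\begin{equation}\label{eq:T}
q\circ T_v=q+(q(v)+1)\langle\,\cdot\,,v\rangle.
\end{equation}

\begin{thm}[Chmutov \cite{Ch}, Janssen \cite{Ja}]\label{thm:CJ}
Let $W$ be the skew-symmetric Milnor lattice of an isolated plane curve singularity which is not of type $A$ or $D$. Let $q_W$ be the quadratic function mod $2$ which is $1$ on the vanishing cycles. The monodromy group consists of all automorphisms of $W$ which preserve the intersection form and $q_W$ and act trivially on the cokernel of $W\to W^*$.
\end{thm}

The following consequence refines Beauville's description \cite{Be} of the monodromy on $H_1(B,\ZZ)$.

\begin{prop}\label{prop:mon}
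Every element of $\Gamma$ is the transport along a loop of smooth curves.
\end{prop}

\proof For $b\le2$ the group is trivial. Let $b\ge3$. We may assume that $B$ is the closure of the Milnor fiber $x^b+y^b=1$, whose first homology is $W$. This fiber is the slice $z=1$ of $\widehat B$. We get a map $\iota:W\to M_B$, equivariant for the monodromy of the family $x^b+y^b+\lambda_1x+\lambda_2y=\lambda_3$, which realizes the whole monodromy group of the singularity. The radical $W_0$ of $W$ is generated by the loops around the points at infinity. Hence $\iota(W_0)=\ZZ\xi$ and $W/W_0=H_1(B,\ZZ)$. Every vanishing cycle has odd intersection with some cycle, so (\ref{eq:T}) and the invariance of $q$ give $q\circ\iota=q_W$.

Every element of $\Gamma$ lifts to an automorphism of $W$ which is the identity on $W_0$. Since $W/W_0$ is unimodular, the cokernel of $W\to W^*$ is $W_0^*$. For $b\ge4$ we conclude by Theorem~\ref{thm:CJ}.

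For $b=3$ the singularity is $D_4$. Take vanishing cycles $v_0,\ldots,v_3$ forming its diagram, with $\langle v_0,v_i\rangle=1$ for $i>0$. The transvections along $v_0,v_1$ generate $SL_2(\ZZ)$ on $H_1(B,\ZZ)$. The $v_i-v_j$ $(i,j>0)$ generate $W_0$, so some $T_{v_i}T_{v_j}^{-1}$ induces a non-zero element of $\ker(\calA\to SL_2(\ZZ))=\Hom(H_1(B,\ZZ),\ZZ/3)$. This kernel is an irreducible $SL_2(\ZZ)$-module, so the monodromy group is all of $\calA$. \proofend

\begin{lem}\label{lem:orbit}
Let $\chi,\chi':M_B\to\ZZ/n$ be surjective, with $\chi(\xi)=\chi'(\xi)=\delta\bmod n$. If $n$ is even and $b+\delta$ is odd, assume that $\Arf(q+\overline\chi)=\Arf(q+\overline{\chi'})$. Then $\chi'\in\chi\circ\Gamma$.
\end{lem}

\proof For $b\le2$ we have $\chi=\chi'$. Let $b\ge3$, and split $M_B=\Lambda\oplus(\ZZ/b)\xi$. The automorphisms $x\mapsto x+\lambda(x)\xi$, $\lambda\in\Lambda^*$, add $\delta\lambda$ to $\chi|_\Lambda$. By the Chinese remainder theorem we can thus make $\chi|_\Lambda$ surjective, and likewise for $\chi'$. The group $Sp(\Lambda)$ is transitive on surjections $\Lambda\to\ZZ/n$. Hence $\chi'=\chi\circ\alpha$ for some $\alpha\in\calA$.

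Put $q'=q\circ\alpha^{-1}$. It suffices to find an element of $\calA$ which fixes $\chi$ and takes $q$ to $q'$. We have $q'=q+\langle\,\cdot\,,v\rangle$, with $v$ determined modulo $2M_B+\ZZ\xi$. By (\ref{eq:T}), $T_v$ will do if $q(v)=0$ and $\chi(v)=0$.

Recall that $\Arf(Q+\langle\,\cdot\,,v\rangle)=\Arf(Q)+Q(v)$ for a quadratic function $Q$ on $H_1(B,\ZZ)$. If $b$ is odd, $q$ and $q'$ descend to isomorphic functions on $H_1(B,\ZZ)$, so $q(v)=0$. If $b$ is even, we arrange $q(v)=0$ by adding $\xi$ to $v$ if necessary. Choose $w$ with $\chi(w)=1$. Since we may add even multiples of $w$ to $v$, we are done if $n$ is odd or $\overline\chi(v)=0$. Let $n$ be even.

\smallskip\textsl{Case 1: $b+\delta$ is odd.} By assumption $\Arf(q+\overline\chi)=\Arf(q'+\overline\chi)$. So $(q+\overline\chi)(v)=0$, and $\overline\chi(v)=0$.

\smallskip\textsl{Case 2: $b+\delta$ is even.} As $n\mid b\delta$, both $b$ and $\delta$ are even. The map $x\mapsto x+\langle x,w\rangle(\xi-\delta w)$ lies in $\calA$, fixes $\chi$, and takes $q'$ to $q'+\langle\,\cdot\,,w\rangle$. Applying it replaces $v$ by $v+w$ or $v+w+\xi$, and so changes $\overline\chi(v)$. Hence we can arrange $\overline\chi(v)=0$. \proofend

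\section{Proof of Theorem~\ref{thm:main}}

All our isotopies come from the next proposition. Its second part is used in \S4.

\begin{prop}\label{prop:flex}
Let $B_t=\{f_t=0\}$, $0\le t\le1$, be a path of smooth curves of degree $b$. For $j=0,1$, let $g_j$ be a form of degree $d$ which cuts the divisor $\sum_im_iP_i(j)$ on $B_j$, the points being distinct. Put $m=\gcd(m_i)$, and suppose that transport takes $\chi_{g_0}$ to $\chi_{g_1}$.
\begin{enumerate}
\item[(i)] If $d\ge b$ and the curves $D_j=\{g_j=0\}$ are smooth, then $B_0+D_0$ and $B_1+D_1$ are isotopic.
\item[(ii)] Suppose $d=2b$ and $g_j=G_j^{\,c}$ with $c\ge3$. For all small $\eps\ne0$, the two curves $f_j^2+\eps g_j=0$ are isotopic. Their only singularities are the points $P_i(j)$, which are of type $A_{m_i-1}$.
\end{enumerate}
\end{prop}

\proof \textsl{Step 1: a projection.} In case (i), choose general forms $a_0,a_1$ of degree $d-b$ and join them by a path $a_t$. In case (ii), put $a_t=1$. Let $R_t=\{a_t=0\}$, and choose a general point $O$. Consider the following conditions: $B_t$ and $R_t$ are smooth, transversal and miss $O$, and the tangencies of their branches with lines through $O$ are simple and lie outside $B_t\cap R_t$. They define a dense Zariski open set of pairs of forms. After a small perturbation of the path with fixed ends, they hold for all $t$.

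Let $\Sigma_t$ consist of these points of tangency and of $B_t\cap R_t$. It is a smoothly moving finite set, and $P_i(j)\notin\Sigma_j$. All families below are taken constant for $t$ near $0$ and near $1$.

\smallskip\textsl{Step 2: a path of $C^\infty$ sections.} Join $P_i(0)$ to $P_i(1)$ by paths of distinct points $P_i(t)\in B_t\setminus\Sigma_t$. The line bundles $\calO_{B_t}(d)(-\sum m_iP_i(t))$ form a $C^\infty$ line bundle over $\bigcup B_t\times\{t\}\cong B_0\times[0,1]$. So $g_0$ extends to a nowhere vanishing $C^\infty$ section $\sigma_t$ of it. We view $\sigma_t$ also as a section of $\calO_{B_t}(d)$.

The quotient $g_1/\sigma_1:B_1\to\CC^*$ has a class in $H^1(B_1,\ZZ)$. This class is divisible by $m$, since $\chi_{\sigma_1}=\chi_{g_1}$. Prolong the family by letting one point $P_i$ run around a loop $\gamma$ in $B_1$ which avoids $\Sigma_1$ and the other points. Each time $P_i$ crosses a fixed loop, the winding number of the section along that loop jumps by $\pm m_i$. So the class changes by $\pm m_i$ times the Poincar\'e dual of $\gamma$. As $m=\gcd(m_i)$, finitely many such moves make the class zero. Then $g_1/\sigma_1$ has a logarithm, and after a further homotopy $\sigma_1=g_1|_{B_1}$.

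\smallskip\textsl{Step 3: extension to $\PP^2$.} Put $\Sigma_t'=\Sigma_t\cup\{P_i(t)\}_i$. Near a point of $\Sigma_t'\cap B_t$ we have $\sigma_t=x^nu_t$, where $x$ is a holomorphic coordinate, $n$ is $0$ or $m_i$, and $u_t\ne0$. Using a cut-off function on a small disc, we replace $u_t$ near this point by a holomorphic function with the same value there. This creates no zeros, and needs no change at $t=0,1$.

Next we extend $\sigma_t$ to a smooth family $g_t$ of $C^\infty$ sections of $\calO_{\PP^2}(d)$, joining $g_0$ to $g_1$, such that $g_t$ is holomorphic on a neighborhood $U_t$ of $\Sigma_t'$ of fixed size. In case (ii) we require one more property. Take coordinates $(x,y)$ at $P_i(t)$, where $x$ is the projection from $O$ and $y=f_t$, and write
\[
g_t=\gamma_0(x)+y\gamma_1(x)+y^2\gamma_2(x,y).
\]
We require $\operatorname{ord}\gamma_1\ge m_i/2$. This holds for $G_j^{\,c}$, where $\operatorname{ord}\gamma_1\ge m_i(c-1)/c$. All these requirements are affine and can be met locally. So a partition of unity, chosen to depend only on $t$ near $\Sigma_t'$, gives the extension.

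\smallskip\textsl{Step 4: the isotopy.} Put
\[
E_t=\{f_ta_t+\eps g_t=0\}\ \mbox{ in case (i)},\qquad E_t=\{f_t^2+\eps g_t=0\}\ \mbox{ in case (ii)}.
\]
By compactness, the following holds for all $t$ once $\eps\ne0$ is small.

In case (i), outside a smaller neighborhood of $\Sigma_t'$ the surface $E_t$ is $C^1$-close to $B_t\cup R_t$. Hence it is symplectic there, and positively transversal to the lines through $O$. Inside $U_t$ it is complex analytic. Near a point of $B_t\cap R_t$ we have $g_t\ne0$, so $E_t$ is a smoothed node, with two simple tangencies. Near a point of tangency it is a disc with one simple tangency. Near $P_i(t)$ it is a disc with none. It meets $B_t$ exactly in $\sum m_iP_i(t)$.

In case (ii), away from the $P_i(t)$ the surface $E_t$ consists locally of the two disjoint sheets $f_t=\pm\sqrt{-\eps g_t}$. They are $C^1$-close to $B_t$ and complex analytic in $U_t$, and each has one simple tangency near each point of $\Sigma_t$. Near $P_i(t)$ put $F=y^2+\eps g_t$. The curve $\partial F/\partial y=0$ is a graph $y=\eps\gamma_1(x)\cdot O(1)$. On it,
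\[
F=\eps\gamma_0+\eps^2\gamma_1^2\cdot O(1)=\eps x^{m_i}\cdot\mbox{unit}
\]
over a disc of fixed size. By the Morse lemma with parameter $x$, the point $P_i(t)$ is of type $A_{m_i-1}$, and there is no other singular point or tangency near it.

Thus $B_t+E_t$ in case (i), and $E_t$ in case (ii), is a smooth family with properties (i) and (ii) of Definition~\ref{def:iso}. At the singular points it has constant normal forms in holomorphic coordinates depending smoothly on $t$. Patching vector fields gives the ambient isotopy. This proves (ii).

In case (i), $E_j$ and $D_j$ belong to the pencil spanned by $f_ja_j$ and $g_j$. All but finitely many of its members are smooth and cut the same divisor on $B_j$. So $B_j+E_j$ is deformation equivalent to $B_j+D_j$, and (i) follows. \proofend

We now prove Theorem~\ref{thm:main}. The implication (iii)$\Rightarrow$(i) is clear.

(ii)$\Rightarrow$(iii). Let $g,g'$ be equations of $D,D'$, and identify $M_B$ with $M_{B'}$ by some transport. By Lemma~\ref{lem:power} and (\ref{eq:par}), the characters $\chi_g/s$ and $\chi_{g'}/s$ satisfy the assumptions of Lemma~\ref{lem:orbit}, with $n=m/s$ and $\delta=d/s$. By Proposition~\ref{prop:mon}, there is a path from $B$ to $B'$ whose transport takes $\chi_g$ to $\chi_{g'}$. Now apply Proposition~\ref{prop:flex} (i).

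(i)$\Rightarrow$(ii). Let $h$ be the homeomorphism. Complex conjugation does not change $s$ and $\parity$, so we may assume that $h$ acts trivially on $H_2(\PP^2,\ZZ)$. If $b<d$, then $h(B)=B'$. If $b=d$, we can exchange $B'$ and $D'$ by moving them among the smooth members of their pencil, so again we may assume $h(B)=B'$. Then (ii) follows from Lemmas~\ref{lem:power} and \ref{lem:top} and from (\ref{eq:par}). \proofend

\section{Preliminaries on superabundant schemes}

\subsection{Alexander polynomials}

We write $\calJ(\kappa C)$ for the multiplier ideal of $C$ with exponent $\kappa$.

\begin{thm}[{\cite{Es,Li,LV}}]\label{thm:alex}
The Alexander polynomial of an irreducible plane curve $C$ of degree $n$ has degree
\[
2\sum_{j=1}^{n-1}h^1\bigl(\PP^2,\calJ(\tfrac jnC)\otimes\calO(j-3)\bigr).
\]
\end{thm}

At a point $y^2+x^\nu=0$ with $\nu\ge3$, the ideal $\calJ(\kappa C)$ is trivial for $\kappa\le1/2$. For $1/2<\kappa<1$ it is $(y,x^i)$, where $i=\lfloor\nu(\kappa-1/2)\rfloor$. It defines the subscheme of length $i$ on the polar curve of $C$, taken in any direction transversal to the tangent line. This polar is smooth at the point and has the same tangent line as $C$.

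Along an equisingular path of irreducible curves with such singularities, these subschemes therefore vary continuously. So each term of the sum is upper semicontinuous. Since the sum is a topological invariant, we get:

\begin{cor}\label{cor:const}
Each term in Theorem~\ref{thm:alex} is constant along such a path.
\end{cor}

\subsection{Rigidity of weighted line arrangements}

We recall a consequence of the residue theorem and local duality \cite[Chapter 5]{GH}. Let $Y$ be the complete intersection of curves of degrees $b$ and $N$, contained in an affine chart. Up to a scalar, there is exactly one non-zero linear form $\lambda$ on $H^0(\calO_Y)$ which kills the polynomials of degree $\le b+N-3$. In other words, $h^1(\calI_Y(b+N-3))=1$. Moreover, the pairing $\lambda(uv)$ is non-degenerate.

Let $l_1,\ldots,l_r$ $(r\ge2)$ be distinct lines, and let $e_1,\ldots,e_r$ be distinct positive integers with sum $N$. Let $b>N^2$. Let $\Pi\subset\bigcup l_i$ be a finite set with exactly $b$ points on each $l_i$. For $P\in\Pi$ put $\mu_P=\sum_{l_i\ni P}e_i$.

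\begin{prop}\label{prop:rigid}
For $P\in\Pi$, let $B_P(t)$ be a smooth holomorphic disc through a point $P(t)$, both depending continuously on $t$. Suppose that $P(0)=P$ and that $B_P(0)$ is transversal to the lines $l_i$ through $P$. Let $Y_t$ be the union of the subschemes $\mu_PP(t)\subset B_P(t)$. Assume that
\[
h^1(\calI_{Y_t}(b+N-3))\ne0\quad\mbox{for all }t.
\]
Then, for $t$ near $0$ and for each $i$, the points $P(t)$ with $P\in l_i$ are collinear.
\end{prop}

\proof Put $G_0=\sum e_il_i$. The schemes $Y_t$ have length $bN$.

\smallskip\textsl{Step 1: $Y_0$ is a complete intersection.} Near $P$ we have $Y_0=G_0\cap B_P(0)$. So $Y_0$ is a Cartier divisor on $G_0$, and $\calL=\calO_{G_0}(Y_0-bH)$ has degree $0$ on each $l_i$. The sequence
\[
0\to\calO_{\PP^2}(b-3)\to\calI_{Y_0}(b+N-3)\to\omega_{G_0}\otimes\calL^{-1}\to0
\]
and duality give $h^0(\calL)\ne0$. On a numerically connected divisor, a line bundle of degree $0$ on every component which has a non-zero section is trivial (Ramanujam's lemma, \cite[II.12]{BPV}). Every plane curve is numerically connected. So $\calL$ is trivial, and $Y_0$ is cut out on $G_0$ by a form of degree $b$. In particular $G_0$ is the only curve of degree $N$ containing $Y_0$.

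\smallskip It is enough to prove the conclusion along some subsequence of any given sequence $t\to0$. We pass to subsequences freely.

\smallskip\textsl{Step 2: $Y_t$ lies on a curve of degree $N$.} Work in an affine chart containing $\Pi$. Choose non-zero linear forms $\lambda_t$ on $H^0(\calO_{Y_t})$ which kill the polynomials of degree $\le b+N-3$. After scaling, they converge to the form $\lambda$ of $Y_0$. So the pairing $\lambda_t(uv)$ is non-degenerate for small $t$. The polynomials of degree $\le N$ are orthogonal to those of degree $\le b-3$. Hence the Hilbert function $h_t$ of $Y_t$ satisfies
\[
h_t(N)+h_t(b-3)\le bN.
\]
For $t=0$ the two terms are $N(N+3)/2$ and $N(2b-N-3)/2$, and equality holds. Both terms are lower semicontinuous, so $h_t(N)=N(N+3)/2$. Thus $Y_t$ lies on a curve $G_t$ of degree $N$, and $G_t\to G_0$ by the uniqueness of $G_0$.

The curve $G_t$ meets $B_P(t)$ near $P$ with total multiplicity $\mu_P$, and it contains $\mu_PP(t)$. Therefore
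\begin{equation}\label{eq:one}
P(t)\mbox{ is the only point of }G_t\cap B_P(t)\mbox{ near }P.
\end{equation}

\smallskip\textsl{Step 3: $G_t$ is a sum of lines.} Project from a general point. The discriminant of $(G_t)_{\rm red}$ has at most $N(N-1)$ zeros. On the other hand, $l_i$ contains at least $b-r+1>N(N-1)$ points of $\Pi$ which lie on no other line. Fix small disjoint discs around their images. One of these discs, say the one for $P$, contains no zero of the discriminant.

Over this disc, the part of $(G_t)_{\rm red}$ near $P$ is a disjoint union of graphs, each converging to $l_i$. Each graph meets $B_P(t)$ near $P$, so it passes through $P(t)$ by (\ref{eq:one}). Hence there is only one graph, and its multiplicity in $G_t$ is $e_i$.

So for each $i$ the curve $G_t$ has an irreducible component $l_i(t)$ of multiplicity exactly $e_i$. These components are distinct, because the $e_i$ are. Since $\sum e_i=N$, they are lines, and $l_i(t)\to l_i$. Finally, for any $P\in\Pi\cap l_i$, the line $l_i(t)$ meets $B_P(t)$ near $P$, so it contains $P(t)$ by (\ref{eq:one}). \proofend

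\section{Proof of Theorem~\ref{thm:main2}}

We may assume $K=\QQ(\alpha)\ne\QQ$.

\medskip\textsl{The arrangement.} We use von Staudt's classical construction. Let $S\subset K$ be a finite set which contains $0,\pm1,\alpha$ and all intermediate results of a computation, by sums and products, of the value at $\alpha$ of its integral minimal polynomial. Take the line at infinity and the lines
\[
x=u,\qquad y=u,\qquad y=ux,\qquad y=x+u\qquad(u\in S).
\]
Add one more line over $K$, if necessary, so that the number $r$ of distinct lines is even. Call them $l_1,\ldots,l_r$.

Consider any arrangement of $r$ distinct complex lines with the same concurrences. There are unique coordinates in which the lines corresponding to the line at infinity and to $x=0$, $x=1$, $y=0$, $y=1$ have these same equations. The four lines attached to $u$ then have the above form with some $u'\in\CC$ in place of $u$. A relation $u+v=w$ in $S$ is the concurrence of $y=x+u$, $x=v$ and $y=w$. A relation $uv=w$ is the concurrence of $y=ux$, $x=v$ and $y=w$. So $u\mapsto u'$ respects these relations, and $\alpha'$ is a conjugate of $\alpha$. Hence $\alpha'$ is constant in a continuous family of such arrangements. For the arrangement $(l_i^\sigma)$ it equals $\sigma(\alpha)$.

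\medskip\textsl{The curves.} Put $e_i=3^{i-1}$ and $G=\prod l_i^{e_i}$. The degree $N$ of $G$ is even, and different subsets of the $e_i$ have different sums. Let $c$ be a large odd integer, and put $b=cN/2>N^2$. Let $f$ be a general form of degree $b$ over $K$ which vanishes at all the points $l_i\cap l_j$. Then $B=\{f=0\}$ is smooth and transversal to every $l_i$. Put $\Pi=B\cap\bigcup l_i$, so that $G$ cuts $\sum\mu_PP$ on $B$. We define $C$ as follows.

\smallskip\textsl{Case} (a). $C=B+D$, where $D=\{G^c+fa=0\}$ and $a$ is a general form of degree $b$ over $K$. The curve $D$ is smooth by Bertini's theorem, since $B$ is smooth at the base points.

\smallskip\textsl{Case} (b). $C=\{f^2+\eps G^c=0\}$, where $\eps$ is a general small rational number. By Proposition~\ref{prop:flex} (ii), its singularities are the points $P\in\Pi$, of type $A_{c\mu_P-1}$. It is irreducible. Otherwise the pencil spanned by $f^2$ and $G^c$ would be composed with another pencil, and every component of $C$ would pass through every base point. But at a point of $\Pi$ lying only on $l_1$ the singularity is $A_{c-1}$, which has one branch.

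\medskip\textsl{The conjugates are isotopic.} For every $\sigma$, the form $(G^\sigma)^c$ cuts on $B^\sigma$ a divisor with multiplicities $c\mu_P$. Their greatest common divisor is $c$, and the character is $0$ by Lemma~\ref{lem:power}. So Proposition~\ref{prop:flex} applies to any path joining two of the curves $B^\sigma$. There are finitely many $\sigma$, so in Case (b) one $\eps$ serves for all.

\medskip\textsl{The conjugates are not deformation equivalent.} Let $C_t$, $0\le t\le1$, be an equisingular path from $C^\sigma$ to $C^\tau$. Its singular points $P(t)$ move continuously. The type of $P(t)$ determines $\mu_P$, and hence the set of indices $i$ with $P\in l_i$. So the sets $\Pi_i(t)=\{P(t)\mid P\in l_i\}$ are determined by $C_t$ alone. In particular $\Pi_i(1)\subset l_i^\tau$.

In Case (a), let $B_P(t)$ be the germ at $P(t)$ of the component $B_t$ of degree $b$. In Case (b), let it be the germ of a polar curve as in \S3.1. Define $Y_t$ as in Proposition~\ref{prop:rigid}.

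\medskip\textbf{Claim.} {\it $h^1(\calI_{Y_t}(b+N-3))=1$ for all $t$.}

\medskip\textsl{Proof of Claim.} In Case (a) the character remains $0$. By Lemma~\ref{lem:power}, $Y_t$ is cut out on $B_t$ by a form of degree $N$, so it is a complete intersection.

In Case (b) we have $(b+N)/2b=1/2+1/c$. Hence $\calI_{Y_t}=\calJ(\frac{b+N}{2b}C_t)$, and the number in question is constant by Corollary~\ref{cor:const}. For $t=0$, in local coordinates with $y=f$, the polar is $2y+\eps cG^{c-1}\,\partial G/\partial y=0$. It contains the scheme $f=G=0$, which has length $\mu_P$ at $P$. So $Y_0$ is this complete intersection. This proves the claim.

\medskip Let $T$ be the set of those $t$ for which every $\Pi_i(t)$ lies on a line $l_i(t)$. It is closed and contains $0$. Let $t\in T$. In Case (a), $l_i(t)$ contains $b$ points of a smooth curve of degree $b$. In Case (b), it contains $b$ double points of an irreducible curve of degree $2b$. By B\'ezout's theorem, $l_i(t)$ contains no other point $P(t)$, and it is transversal to the germs $B_P(t)$ at the points of $\Pi_i(t)$. In particular the lines $l_i(t)$ are distinct. So Proposition~\ref{prop:rigid} applies at $t$, and $T$ is open. Thus $T=[0,1]$.

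Any two of the lines $l_i$ meet at a point of $\Pi$. Hence the $l_i(t)$ form a continuous family of arrangements with constant concurrences, which joins $(l_i^\sigma)$ to $(l_i^\tau)$. Therefore $\sigma(\alpha)=\tau(\alpha)$, that is, $\sigma=\tau$. \proofend

\section{Application to Zariski pairs and anti-Zariski pairs}

When there are enough points of contact, Theorem~\ref{thm:main} gives the exact number of embedded topological types. Put $p=(b-1)(b-2)/2$.

\begin{prop}\label{prop:count}
Let $3\le b\le d$, $\sum_{i=1}^km_i=bd$ and $k\ge3p-1$. Then pairs of type $(b,d;m_1,\ldots,m_k)$ exist. For $b\ge4$, the number of their embedded topological types is
\[
\sharp\{s\mid s\mbox{ divides }m\mbox{ and }d\}+\sharp\{s\mid s\mbox{ divides }m\mbox{ and }d,\ m/s\mbox{ even},\ b+d/s\mbox{ odd}\}.
\]
\end{prop}

\proof Fix a smooth $B$, and consider the map $B^k\to{\rm Pic}^{bd/m}(B)$ which sends $(P_i)$ to $\sum(m_i/m)P_i$. It is proper and generically submersive, hence surjective, and its fibers have dimension at least $k-p$.

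Consider a stratum on which exactly $j<k$ of the points are distinct. If $j\ge2p-1$, the map is submersive on it, since no non-zero holomorphic differential has $j$ zeros. Then a fiber meets the stratum in dimension at most $j-p<k-p$. Otherwise the stratum itself has dimension $j\le2p-2<k-p$. So every fiber contains a $k$-tuple of distinct points.

Apply this to each of the $m^{2p}$ $m$-th roots of $\calO_B(d)$. We obtain forms $g$ cutting divisors $\sum m_iP_i$, and adding a general multiple of $f$ makes $\{g=0\}$ smooth. If $\chi_g=\chi_{g'}$, then $g/g'$ is an $m$-th power on $B$, and the two roots coincide. So all the $m^{2p}$ characters with $\chi(\xi)=d$ occur.

Let $s$ divide $m$ and $d$, and split $M_B=\Lambda\oplus(\ZZ/b)\xi$. We may take for $(\chi_g/s)|_\Lambda$ any surjection onto $\ZZ/(m/s)$, so every such $s$ occurs. In the spin case its reduction mod $2$ can be any non-zero linear form. For $p\ge2$, both values of (\ref{eq:par}) therefore occur. Now apply Theorem~\ref{thm:main}. \proofend

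\begin{exmple}{\rm
Take a smooth quartic and a smooth quintic which are tangent at ten points. Here $s=1$ and the pair is spin. By Proposition~\ref{prop:count} there are exactly two embedded topological types. They form a Zariski pair of degree $9$ with singularities $10A_3$, which the parity distinguishes and the splitting number does not.}
\end{exmple}

\begin{exmple}{\rm
The curves in \S4 have large degree, but isotopy and deformation equivalence differ already in degree $11$. Let $B=\{f=0\}$ be a smooth quintic, and let $G$ be a cubic with $G\cdot B=Z_1+2Z_2$, where $Z_1,Z_2$ are disjoint sets of five points. Put $D=\{G^2+fa=0\}$, with $a$ a general linear form. Then $B+D$ has singularities $5A_3+5A_7$, and $s=m=2$. By Theorem~\ref{thm:main}, all such curves are isotopic.

We can take $G=l_1l_2^2$ with two general lines. We can also take $G$ smooth, by Proposition~\ref{prop:count} applied to the pair $(G,B)$. We show that the two resulting curves are not deformation equivalent. This then holds also up to complex conjugation, which preserves both constructions.

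Along an equisingular path $s$ remains $2$, so there is a unique cubic $G_t$ as above, and it varies continuously. The set of $t$ for which $G_t$ is non-reduced is closed. At such a value, say $t=0$, we have $G_0=l_1l_2^2$ with $l_i\cdot B_0=Z_i$. Suppose that $G_0$ is a limit of reduced cubics $G_t$. The discriminant of a general projection of $G_t$ has six zeros. By the argument in Step 3 of Proposition~\ref{prop:rigid}, there is a zero near the image of each point of $Z_2$. So there is at most one in a small disc around the image of $l_1\cap l_2$. Over this disc, $G_t$ is the disjoint union of a graph and a two-sheeted piece. If the graph tends to $l_1$, it must meet the other piece, which tends to $2l_2$. If the graph tends to $l_2$, the other piece tends to $l_1+l_2$ and contributes two zeros. Both are impossible. So the set is also open, which proves the assertion.}
\end{exmple}

\begin{rem}{\rm
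\begin{enumerate}
\item The parities on the two curves are tied by an elementary reciprocity law. Let $m$ be even and $b+d$ odd. Put $Z=\frac12B\cdot D$ and $j=(b+d-3)/2$. Then $\theta_B=\calO_B(j)(-Z)$ and $\theta_D=\calO_D(j)(-Z)$ are theta characteristics. Restricting $\calI_Z(j)$ to each curve gives
\[
h^0(\theta_D)-h^0(\theta_B)=h^0(\calO_{\PP^2}(j-b))=\frac{(d-b)^2-1}8.
\]
\item Theorem~\ref{thm:main} has no restriction on $k$, but for $k<3p-1$ we have not determined which values of $(s,\parity)$ occur. The proof of Theorem~\ref{thm:main2} uses singularities $A_n$ with large $n$, and it does not give curves with only nodes and ordinary cusps.
\end{enumerate}}
\end{rem}

\end{document}
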